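# A short proof of Walsh's theorem on fibrewise metrics of positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh proved that a fibrewise metric of positive scalar curvature on the incoming boundary of a bundle of cobordisms extends over the bundle, as a product near the boundary, if the bundle carries a moderate family of admissible generalised Morse functions. We give a short proof from first principles. It needs only three positive eigenvalues of the Hessian at each critical point, so it also covers arbitrarily degenerate singularities.

## 1. Introduction

Let $\pi\colon E\to B$ be a smooth fibre bundle over a compact manifold, possibly with boundary. Its fibre is a compact $(n+1)$-manifold $W$ with $\partial W=X_0\sqcup X_1$, and its structure group preserves $X_0$ and $X_1$. Let $E_i\subset E$ be the subbundle with fibre $X_i$.

Unless stated otherwise, metrics, derivatives, curvatures, critical points and level sets are taken **fibrewise**. Functions and metrics are smooth on the total space. We write *psc* for positive scalar curvature.

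**Theorem.** *Let $f\colon E\to[0,1]$ satisfy $f^{-1}(i)=E_i$ for $i=0,1$ and have no critical points on $E_0\cup E_1$. Suppose that at every critical point the Hessian of $f$ has at least three positive eigenvalues. Then every psc metric $g_0$ on $E_0$ extends to a psc metric $\bar g$ on $E$ which is a product $g_i+dt^2$ near $E_i$ for $i=0,1$.*

This contains Walsh's main theorem [W2, Theorem 1.4], in which $F=(\pi,f)$ is a moderate family of admissible generalised Morse functions. In such a family each critical point is of one of two kinds:

- a Morse point of index at most $n-2$, with at least $(n+1)-(n-2)=3$ positive eigenvalues;
- a birth–death point of index $s+\frac12\le n-2$, with $n-s\ge3$ positive eigenvalues.

Walsh states the conclusion for a metric on the total space. To obtain one, declare his horizontal distribution orthogonal to the fibres and give it the metric lifted from $B$.

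### Previous work

The surgery theorem for psc metrics is due to Gromov–Lawson [GL] and Schoen–Yau [SY]. Gajer [G] extended the metric over the trace of a surgery; see also [W1]. Chernysh [C] and Walsh [W1] developed parametrised versions, and Ebert–Frenck [EF] give a complete account of Chernysh's theorem. Botvinnik–Hanke–Schick–Walsh [BHSW] proved the Theorem for fibrewise Morse functions.

Walsh [W2] added birth–death singularities, and his theorem is an input to the work of Hanke–Schick–Steimle [HSS]. His proof builds on [W1], [BHSW] and Igusa's normal forms. Its core is an equivariant isotopy from the metric on two cancelling handles to a product metric, using several families of torpedo metrics with corners. I know of no other proof. Frenck–Hanke–Hirsch [FHH] recently gave an explicit, independent construction for a single surgery.

### What is new

The proof below assumes no surgery theorem and no other result on positive scalar curvature. Its tools are the Gauss equation, Taylor's theorem, the implicit function theorem, flows and partitions of unity. Handle decompositions, torpedo metrics, cancellation and equivariance do not appear. The statement is also more general than Walsh's: critical points may be arbitrarily degenerate or non-isolated, and the family need not be generic.

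We look for a metric in which the level sets of $f$ have psc, with a suitable condition at the critical points. Adding $L^2df^2$ then gives a psc metric on $E$ (Lemma 1). The required metric exists on $\{f\le\delta\}$ for small $\delta$. To enlarge this set, we lower $f$ by small bumps, each supported in one chart. A single formula, (6) below, handles every bump near a critical point (Lemma 3).

Several ideas are borrowed. Bending slowly enough that two spherical directions dominate the curvature is the mechanism of [GL]. Growing thin handles on a hypersurface in a fixed ambient metric goes back to Lawson–Michelsohn [LM]. Without critical points, Lemma 1 is the familiar fact that isotopy implies concordance [GL, G]. Lemma 2 is Moser's path method [M], and the induction resembles the bump method of Andreotti–Grauert [AG].

We may assume $n\ge2$, since either $X_0$ is nonempty and carries a psc metric, or $f$ has an interior minimum.

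## 2. Good functions

For a quadratic form $A$ on a Euclidean space, let $|A|$ be its Hilbert–Schmidt norm. In an orthonormal basis, put
$$S(A)=(\operatorname{tr}A)^2-|A|^2=\sum_{i\ne j}(A_{ii}A_{jj}-A_{ij}^2).$$

Fix a metric $g$ on $E$. A *hyperplane* is an $n$-dimensional subspace $P$ of a tangent space to a fibre. For an orthonormal basis $e_1,\dots,e_n$ of $P$, put
$$K(P)=\sum_{i\ne j}\sec(e_i,e_j),\qquad K_-(P)=\max(-K(P),0).$$
Write $\nabla_P^2u$ for the restriction of the Hessian of $u$ to $P$. By the Gauss equation, the scalar curvature of a level set of $u$ at a regular point is
$$K(P)+\frac{S(\nabla^2_Pu)}{|du|^2},\qquad P=\ker du.\tag{1}$$

For any hyperplane $P$, define
$$\Lambda_P(u)=\operatorname{tr}\nabla_P^2u-\sqrt{|\nabla_P^2u|^2+K_-(P)\,|du|^2}.$$
The square root is a seminorm in $u$, so
$$\Lambda_P(u+v)\ge\Lambda_P(u)+\Lambda_P(v).\tag{2}$$

**Definition.** A function $u$ is *$g$-good* at a point if $\Lambda_P(u)>0$ for every hyperplane $P\subset\ker du$ at that point.

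Equivalently, $\operatorname{tr}\nabla^2_Pu>0$ and $S(\nabla_P^2u)>K_-(P)|du|^2$ for all such $P$. Goodness is preserved by pulling back both $u$ and $g$ by a fibre-preserving diffeomorphism. It is also unchanged if $u$ is replaced by $\psi\circ u$ with $\psi'>0$. By (1), a good function has these two properties:

**(a)** At regular points, its level sets have psc.

**(b)** At critical points, $S(\nabla_P^2u)>0$ for every hyperplane $P$.

**Lemma 1.** *If $f$ satisfies (a) and (b) on all of $E$, then $g+L^2df^2$ has psc for all large $L$.*

*Proof.* This is the metric of the graph of $Lf$ in $E\times\mathbb R$. At a given point, choose an orthonormal basis $e_0,\dots,e_n$ with $P=\operatorname{span}(e_1,\dots,e_n)\subset\ker df$. Put $\theta=(1+L^2|df|^2)^{-1}$.

The lifts of the $e_i$ to the graph are orthogonal. The lift of $e_0$ has length $\theta^{-1/2}$, and the others have length $1$. On lifted vectors the second fundamental form is $\pm L\sqrt\theta\,\nabla^2f$. In the Gauss equation, pairs involving $e_0$ therefore have weight $\theta$ and all other pairs have weight $1$. Hence
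$$\operatorname{scal}(g+L^2df^2)=\theta\big[\operatorname{scal}(g)+L^2\theta\,S(\nabla^2f)\big]+(1-\theta)\big[K(P)+L^2\theta\,S(\nabla_P^2f)\big].\tag{3}$$

Since $(n-1)S(A)=\sum_{i=0}^nS(A|_{e_i^\perp})$, property (b) also gives $S(\nabla^2f)>0$ at critical points. By compactness, both $S$-terms in (3) have a positive lower bound where $|df|$ is small. If $|df|\le\eta$ and $L\ge1/\eta$, then $L^2\theta\ge1/(2\eta^2)$. Fix $\eta$ so small that both brackets are then positive.

On the compact set $\{|df|\ge\eta\}$, the right side of (3) converges uniformly to (1) as $L\to\infty$. This limit is positive by (a). ∎

## 3. Lowering a function in one chart

A *box* is a compact set $\Omega=Z\times D$ in a bundle chart of $E\setminus(E_0\cup E_1)$. Here $D\subset\mathbb R^3$ is a closed ball about $0$, and $Z\subset B\times\mathbb R^{n-2}$ is a product of closed coordinate balls (half-balls at $\partial B$). We write points as $(x,y)\in Z\times D$, so $x$ includes the base point. Interiors are taken relative to $E$ and to $B\times\mathbb R^{n-2}$.

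Write $u\sim u'$ if $u'=u\circ\Phi$ for a fibre-preserving diffeomorphism $\Phi$ supported in the interior of $\Omega$.

**Lemma 2.** *Let $u_t$, $0\le t\le1$, be a smooth path of functions, independent of $t$ outside a compact subset of the interior of $\Omega$. Suppose that wherever $\partial_yu_t=0$, the matrix $\partial_y^2u_t$ is invertible and $\partial_tu_t=0$. Then $u_0\sim u_1$.*

*Proof.* We solve $\partial_tu_t+\langle Y_t,\partial_yu_t\rangle=0$ for a vector field $Y_t$ in the $y$-directions. A local solution clearly exists where $\partial_yu_t\ne0$. Near any other point, $(t,x,p)$ with $p=\partial_yu_t$ are coordinates. The function $\partial_tu_t$ vanishes on $\{p=0\}$, so Taylor's theorem gives a smooth local solution there too.

Outside the given compact set take $Y_t=0$, and patch the solutions by a partition of unity. The flow $\Phi_t$ of the resulting compactly supported field satisfies $u_t\circ\Phi_t=u_0$. ∎

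Consider two conditions on a function $u$ on a box:

**(R)** $\partial u/\partial y_1>0$.

**(C)** $\partial_y^2u$ is positive definite, and $u(x,0)<u(x,y)$ for all $x\in Z$ and $y\in\partial D$.

Each condition is convex and $C^2$-open.

**Lemma 3.** *Let $u_0\ge u_1$ be functions on $E$ that agree outside a compact subset of the interior of a box $\Omega$. Suppose both satisfy (R), or both satisfy (C), on $\Omega$. Let $g$ be a metric and $c$ a number such that $u_0$ is $g$-good on $\{u_0\le c\}$. Then $u_1$ is $\Phi^*g$-good on $\{u_1\le c\}$ for some fibre-preserving diffeomorphism $\Phi$ supported in $\Omega$.*

*Proof.* It suffices to find $\tilde u\sim u_1$ which is $g$-good on $\{\tilde u\le c\}$. Put $u_t=(1-t)u_0+tu_1$. In case (R), Lemma 2 lets us take $\tilde u=u_0$. Assume (C) from now on.

**Step 1: the formula.** The function $u_t(x,\cdot)$ has a unique critical point $z_t(x)$, a nondegenerate minimum in the interior of $D$. Let $h_t(x)$ be the minimum value. Both $z_t$ and $h_t$ are smooth in $(t,x)$, and $h_t\ge h_1$.

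Let $Z_0$ be the projection of $\operatorname{supp}(u_0-u_1)$ to $Z$, so that $h_t=h_1$ outside $Z_0$. Fix two smooth cutoffs with values in $[0,1]$:

- $\chi(x)$, compactly supported in the interior of $Z$ and equal to $1$ near $Z_0$;
- $\beta(s)$, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$.

Let $\varepsilon>0$ be small. All constants below, including those in $O(\cdot)$, are independent of $\varepsilon$, the point and the hyperplane. The constant $C$ may increase from line to line. Put
$$\gamma=\tfrac12+\varepsilon,\qquad\lambda=\varepsilon^{1+3/\varepsilon}.$$
Choose a smooth function $m\colon\mathbb R\to(0,\infty)$ with $m(s)\ge s$ and $0\le m'\le1$, equal to the constant $(\varepsilon^2\lambda)^{1/\gamma}$ for $s\le0$. Define
$$U(s)=\varepsilon^2\int_0^sm(r)^{-\gamma}\,dr,\qquad V(s)=\beta(s/\varepsilon^2)\,U(s).$$
Then
$$U(s)=s/\lambda\ \text{ for }s\le0,\qquad U'>0,\qquad0\le-U''/U'\le\gamma/m.\tag{4}$$
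For $s>0$ we have $U'(s)\le\varepsilon^2s^{-\gamma}$. Since $\varepsilon^{-\varepsilon}$ is bounded, this gives $U=O(\varepsilon^3)$ on $[0,2\varepsilon^2]$, and
$$V=O(\varepsilon^3),\quad V'=O(\varepsilon),\quad V''=O(\varepsilon^{-1})\qquad\text{on }[\varepsilon^2,\infty).\tag{5}$$
In particular $V'>-1$ everywhere. Set
$$\boxed{\ \tilde u=u_0+v,\qquad v=\chi^2\,V(\sigma),\qquad\sigma=u_0-h_0-\lambda(h_0-h_1).\ }\tag{6}$$

**Step 2: $\tilde u\sim u_1$.** For $s,t\in[0,1]$, consider
$$G_{s,t}=u_t+s\chi^2\,V\big(u_t-h_t-\lambda(h_t-h_1)\big).$$
The functions $u_t-h_t$ have a positive lower bound on $Z\times\partial D$. So for small $\varepsilon$ the added terms, including $v$, are supported in a common compact subset of the interior of $\Omega$. We extend them by zero.

For fixed $s,t,x$, the expression $G_{s,t}$ is a function of $u_t$ with derivative $1+s\chi^2V'>0$. Its only critical point in $y$ is therefore the nondegenerate minimum $z_t(x)$. By (4), the critical value is $(1-s)h_t+sh_1$.

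This value equals $h_1$ along the edge $s=1$ and along the edge $t=1$. By the chain rule, the derivative of $G_{s,t}$ along either edge vanishes at the critical point. Lemma 2 gives
$$\tilde u=G_{1,0}\sim G_{1,1}\sim G_{0,1}=u_1.$$

**Step 3: the estimate.** Put $\kappa=\chi^2U'(\sigma)$ at points of $\Omega$ where $\sigma\le\varepsilon^2$, and $\kappa=0$ elsewhere. We claim that there is a constant $\alpha>0$ such that, for every hyperplane $P\subset\ker d\tilde u$,
$$|dv|\le C\varepsilon(1+\kappa),\qquad\Lambda_P(v)\ge\alpha\kappa-C\varepsilon(1+\kappa).\tag{7}$$
Only points of $\operatorname{supp}v$ need to be considered.

By Taylor's theorem, $u_0-h_0=\langle M(y-z_0),y-z_0\rangle$ for a smooth positive definite symmetric matrix $M(x,y)$. Put
$$\xi=M^{1/2}(y-z_0),\qquad q=d\xi_1^2+d\xi_2^2+d\xi_3^2.$$
Then $\sigma=|\xi|^2-\lambda(h_0-h_1)$. On $\operatorname{supp}v$ we have $\xi=O(\varepsilon)$, and hence
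$$d\sigma=O(\varepsilon),\qquad\nabla^2\sigma=2q+O(\varepsilon).\tag{8}$$
Also $\partial_y\xi=M^{1/2}+O(\varepsilon)$ there. So $q\ge\alpha g$ on the three-dimensional space $\ker dx$, for some constant $\alpha>0$.

Where $\sigma>\varepsilon^2$, (5) and (8) show that $dv$ and $\nabla^2v$ are $O(\varepsilon)$, which gives (7).

Where $\sigma\le\varepsilon^2$, we have $v=\chi^2U(\sigma)$. Evaluating $m$, $U$ and their derivatives at $\sigma$, we get
$$dv=\kappa\,d\sigma+U\,d(\chi^2),\qquad\nabla^2v=\kappa Q+4\chi U'\,d\chi\,d\sigma+U\,\nabla^2(\chi^2),$$
where
$$Q=\nabla^2\sigma+\frac{U''}{U'}\,d\sigma^2.$$
The terms containing derivatives of $\chi$ vanish over $Z_0$. Elsewhere $\sigma=|\xi|^2$, so $U=O(\varepsilon^3)$, $d\sigma=O(|\xi|)$, and
$$2\chi|\xi|U'\le\varepsilon\chi^2U'+\varepsilon^{-1}\sigma U'\le\varepsilon\kappa+\varepsilon.$$
Thus $dv$ and $\nabla^2v-\kappa Q$ are both $O(\varepsilon(1+\kappa))$. To prove (7) it remains to show
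$$\operatorname{tr}(Q|_P)-\big|\,Q|_P\big|\ge\alpha-C\varepsilon.\tag{9}$$

We first check that
$$d\sigma^2/m\le4q+C\varepsilon g\quad\text{on }P.\tag{10}$$
There are three cases.

- If $x\notin Z_0$, then Cauchy–Schwarz gives $d\sigma^2\le4|\xi|^2q\le4mq$.
- If $x\in Z_0$ and $m\ge\lambda/\varepsilon$, the same computation has an error $O(\lambda)$, and $\lambda\le\varepsilon m$.
- If $x\in Z_0$ and $m<\lambda/\varepsilon=\varepsilon^{3/\varepsilon}$, use that $0=d\tilde u=du_0+U'd\sigma$ on $P$. On $P$ this gives $d\sigma^2/m=\varepsilon^{-4}m^{2\varepsilon}\,du_0^2=O(\varepsilon^2)$.

By (4), (8) and (10),
$$Q\ge(2-4\gamma)q-C\varepsilon g\quad\text{on }P.$$
Since $2-4\gamma=-4\varepsilon$, this says $Q\ge-C\varepsilon g$ on $P$.

Next, $P\cap\ker dx$ has dimension at least two. *This is where three positive directions are needed.* On this subspace $du_0=d\sigma$ and $d\chi=0$, so $0=d\tilde u=(1+\kappa)\,d\sigma$. Hence $d\sigma=0$ and $Q=2q+O(\varepsilon)$ on it.

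It follows that all eigenvalues $\mu_i$ of $(Q+C\varepsilon g)|_P$ are nonnegative, and two of them are at least $2\alpha$. The expression $\sum\mu_i-(\sum\mu_i^2)^{1/2}$ is nondecreasing in each $\mu_i$, so it is at least $(2-\sqrt2)\,2\alpha>\alpha$. This proves (9), and hence (7).

**Step 4: $\tilde u$ is good on $\{\tilde u\le c\}$.** By compactness, there is $C_0>0$ with $\Lambda_P(u_0)\ge-C_0$ for all hyperplanes $P$. Since $u_0$ is good on the compact set $\{u_0\le c\}$, there is also $\eta>0$ such that
$$\max\big(\Lambda_P(u_0),\ \big|du_0|_P\big|\big)\ge\eta\tag{11}$$
for all hyperplanes at points of that set.

Take a point with $\tilde u\le c$ and a hyperplane $P\subset\ker d\tilde u$ there. For small $\varepsilon$, (2) and (7) give
$$\Lambda_P(\tilde u)\ge\Lambda_P(u_0)+\tfrac12\alpha\kappa-C\varepsilon.$$
This is positive if $\kappa\ge\kappa_0:=2(C_0+1)/\alpha$.

Suppose $\kappa<\kappa_0$. If $v$ were negative, we would have $\sigma<0$, hence $x\in Z_0$ and $\kappa=1/\lambda>\kappa_0$. So $v\ge0$, and therefore $u_0\le c$ at this point. By (7), $du_0|_P=-dv|_P=O(\varepsilon)$. Now (11) gives $\Lambda_P(u_0)\ge\eta$, and $\Lambda_P(\tilde u)\ge\eta-C\varepsilon>0$. ∎

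## 4. Proof of the Theorem

**The initial metric.** Choose $0<\delta<1/6$ so that $f$ has no critical values in $[0,3\delta]\cup[1-3\delta,1]$. The flow of a vertical vector field $Y$ with $df(Y)=1$ identifies the preimages of these intervals with collars
$$E_0\times[0,3\delta],\qquad E_1\times[1-3\delta,1],$$
on which $f$ is the second coordinate $t$.

Choose any metric $g$ on $E$ equal to $e^{2t}g_0+dt^2$ on $\{f\le\delta\}$. There $\nabla^2_Pf=g|_P$ for $P=\ker df$, so $\operatorname{tr}\nabla_P^2f>0$ and $S(\nabla_P^2f)>0$. The level sets have psc, so (1) also gives $S(\nabla_P^2f)>-K(P)|df|^2$. Thus $f$ is $g$-good on $\{f\le\delta\}$.

**Raising the level.** Every point of $E\setminus(E_0\cup E_1)$ lies in the interior of a box on which $f$ satisfies (R) or (C). At a regular point, (R) is immediate. At a critical point $(x_0,0)$, choose the $y$-directions so that $\partial_y^2f$ is positive definite there, and hence on a small box. Strict convexity gives $f(x_0,0)<f(x_0,y)$ for $y\in\partial D$. After shrinking $Z$, condition (C) holds.

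Choose a smooth $\phi\colon[0,1]\to[0,1]$, compactly supported in $(0,1)$ and equal to $1$ on $[\delta,1-\delta]$. Using a partition of unity, write
$$\phi\circ f=\phi_1+\dots+\phi_\ell,$$
where each $\phi_j\ge0$ is supported in the interior of such a box $\Omega_j$. For an integer $N$, put
$$\tau=\frac{1-2\delta}{N},\qquad f_j=f-\tau(\phi_1+\dots+\phi_j),\qquad\psi(t)=t-\tau\phi(t).$$
Fix $N$ so large that $\psi'>0$ and that, on each box, all the $f_j$ satisfy the same condition (R) or (C) as $f$. This choice does not depend on any metric. We have
$$f=f_0\ge f_1\ge\dots\ge f_\ell=\psi\circ f.$$

Suppose that $f$ is good on $\{f\le c\}$ for some metric, where $\delta\le c\le1-\delta-\tau$. Apply Lemma 3 to the pairs $(f_{j-1},f_j)$ in turn. We obtain a metric for which $\psi\circ f$, and hence $f$, is good on
$$\{\psi\circ f\le c\}=\{f\le c+\tau\}.$$
The metric is unchanged near $E_0$.

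Start with $c=\delta$ and do this $N$ times. The result is a metric $g$ that restricts to $g_0$ on $E_0$ and for which $f$ is good on $\{f\le1-\delta\}$.

**The boundary.** Choose a smooth nondecreasing function $r\colon[0,1]\to[0,1-\delta]$ with $r=0$ near $0$, $r(t)=t$ on $[2\delta,1-2\delta]$, and $r=1-\delta$ near $1$. Define $\rho\colon E\to E$ by $\rho(e,t)=(e,r(t))$ on the collars and by the identity elsewhere. Put
$$\hat g=\rho^*g+df^2.$$

Outside the collars, $\hat g=g+df^2$. In the collars, $\rho$ maps each level set diffeomorphically onto a level set in $\{f\le1-\delta\}$. Hence $\hat g$ is a Riemannian metric for which $f$ satisfies (a) on all of $E$. At critical points $\hat g=g$, and the Hessian there does not depend on the metric. So (b) holds too.

By Lemma 1, $\bar g=\hat g+L^2df^2$ has psc for large $L$. Near $E_i$ it equals
$$g_i+(1+L^2)\,dt^2,$$
where $g_1$ is the metric induced by $g$ on $E_1\times\{1-\delta\}$. Rescaling the collar coordinate gives the required product form. ∎

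## References

[AG] A. Andreotti and H. Grauert, *Théorèmes de finitude pour la cohomologie des espaces complexes*, Bull. Soc. Math. France 90 (1962), 193–259.

[BHSW] B. Botvinnik, B. Hanke, T. Schick and M. Walsh, *Homotopy groups of the moduli space of metrics of positive scalar curvature*, Geom. Topol. 14 (2010), 2047–2076.

[C] V. Chernysh, *On the homotopy type of the space $\mathcal R^+(M)$*, arXiv:math/0405235.

[EF] J. Ebert and G. Frenck, *The Gromov–Lawson–Chernysh surgery theorem*, arXiv:1807.06311.

[FHH] G. Frenck, B. Hanke and S. Hirsch, *Surgery and total mean curvature*, arXiv:2601.10617.

[G] P. Gajer, *Riemannian metrics of positive scalar curvature on compact manifolds with boundary*, Ann. Global Anal. Geom. 5 (1987), 179–191.

[GL] M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980), 423–434.

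[HSS] B. Hanke, T. Schick and W. Steimle, *The space of metrics of positive scalar curvature*, Publ. Math. IHÉS 120 (2014), 335–367.

[LM] H. B. Lawson and M.-L. Michelsohn, *Embedding and surrounding with positive mean curvature*, Invent. Math. 77 (1984), 399–419.

[M] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[SY] R. Schoen and S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979), 159–183.

[W1] M. Walsh, *Metrics of positive scalar curvature and generalised Morse functions, Part I*, Mem. Amer. Math. Soc. 209 (2011), no. 983; arXiv:0811.1245.

[W2] M. Walsh, *Metrics of positive scalar curvature and generalised Morse functions, Part II*, Trans. Amer. Math. Soc. 366 (2014), 1–50; arXiv:0910.2114.
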